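# The Wells sequence of a quandle extension: extension class, splitting and reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardakov and Singh showed that the automorphisms of an abelian quandle extension form a group extension of a stabiliser by the group of 1-cocycles. We determine which group extensions arise in this way and exactly when they split, for all quandles and all quandle modules. We also show that the quandle extension can be recovered from the group extension together with data over point stabilisers. For connected quandles this identifies invariant second quandle cohomology with relative group cohomology. We obtain a sharp bound on the order of the extension class. For a hyperbolic knot quandle, this order is the least common multiple of the periods of the knot.

## 1. Introduction

### 1.1. Known results

Let $X$ be a quandle, and write $S_y(x)=x*y$. Let $A$ be an abelian group, $\alpha$ a quandle 2-cocycle, and $E=X\times_\alpha A$ the quandle with
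$$(x,a)*(y,b)=(x*y,\ a+\alpha(x,y)).$$
Let $\operatorname{Aut}_A(E)$ be the group of automorphisms of the form $(x,a)\mapsto(\phi x,\theta a+\lambda(x))$ with $\phi\in\operatorname{Aut}X$ and $\theta\in\operatorname{Aut}A$. Following Wells [We], Bardakov and Singh [BS, Theorem 6.6] proved that
$$0\to Z\to \operatorname{Aut}_A(E)\xrightarrow{\Psi}\operatorname{Aut}X\times\operatorname{Aut}A\to H^2(X;A)\tag{1}$$
is exact. Here $Z=Z^1(X;A)$ is the group of functions $X\to A$ that are constant on $\operatorname{Inn}(X)$-orbits, and the image of $\Psi$ is the stabiliser of $[\alpha]$.

They also state a version for dynamical extensions [BS, Theorem 5.4]. They ask when the resulting short exact sequence splits, and treat the case of product quandles. In Remark 5.7 they propose a version for the general cohomology of [AG]. See also [BEM].

Four-term sequences have since been proved for symmetric quandles with module coefficients by Karmakar, Saraf and Singh [KSS], and for affine extensions in arbitrary varieties by Wires [Wi]. Such a sequence gives the kernel and image of $\Psi$. It does not say which extension of the image by the kernel occurs.

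The closest result I know on that question is due to Bakshi, Ibarra, Mukherjee, Nosaka and Przytycki [BIMNP, Theorem 3.3]. Suppose that $X$ is connected, that the prime $\ell$ is coprime to the type of $X$, and that $H^1(\operatorname{Inn}(X)_x;A)_{(\ell)}=0$. They prove that
$$H^2(X;A)_{(\ell)}\cong H^2(\operatorname{Inn}X,\operatorname{Inn}(X)_x;A)_{(\ell)}.\tag{2}$$
Other descriptions of second quandle homology go through the associated group or its finite quotients [E2, Is, Ma]. See also [In] for relations with relative group homology.

### 1.2. New results

If a subgroup $G\le\operatorname{Aut}X\times\operatorname{Aut}A$ fixes $[\alpha]$, then (1) gives an extension
$$0\to Z\to\Psi^{-1}(G)\to G\to1.\tag{3}$$
Denote its class by $w_G[\alpha]\in H^2(G;Z)$. When $G$ is the full stabiliser of $[\alpha]$, we call it the **Wells class** $w[\alpha]$. The full stabiliser always contains $\operatorname{Inn}X$.

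For a word $\omega=y_1^{\epsilon_1}\cdots y_k^{\epsilon_k}$ in $X$, put $\omega_X=\prod S_{y_i}^{\epsilon_i}$ and $\omega_E=\prod S_{(y_i,0)}^{\epsilon_i}$. Call $\omega$ a *loop at $x$* if $\sum\epsilon_i=0$ and $\omega_Xx=x$. Its *holonomy* is defined by $\omega_E(x,0)=(x,\operatorname{hol}_\alpha\omega)$. This is the monodromy of Eisermann's covering theory [E2].

**Theorem 1.** *Let $X$ be any quandle and $\operatorname{Inn}X\le G\le\operatorname{Aut}X\times\operatorname{Aut}A$. Let $R$ be a set of representatives of the $G$-orbits on $X$. Write $G_x$ for the stabiliser of $x$, and put $Z_x=\{z\in Z:z(x)=0\}$.*

**(a)** *There is an exact sequence of abelian groups*
$$\begin{aligned}0\to H^1(G;Z)&\to\prod_{x\in R}\Big(H^1(G_x;A)\oplus H^0(G_x;Z_x)\Big)\xrightarrow{\ j\ }H^2(X;A)^G\\ &\xrightarrow{\ w_G\ }H^2(G;Z)\xrightarrow{\ o\ }\prod_{x\in R}\Big(H^2(G_x;A)\oplus H^1(G_x;Z_x)\Big).\end{aligned}$$
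*The maps $j$ and $o$ are given explicitly in Sections 4 and 5. Thus (3) splits exactly for the classes in the image of $j$, and the group extensions that occur are exactly those in the kernel of $o$.*

**(b)** *If $X$ is connected and $x\in X$, then*
$$H^2(X;A)^G\cong H^2(G,G_x;A),$$
*and $w_G$ corresponds to the natural map to $H^2(G;A)$. In particular,*
$$H_2^Q(X;\mathbb Z)\cong H_2(\operatorname{Inn}X,\operatorname{Inn}(X)_x;\mathbb Z).$$

**(c)** *Let $X$ be connected and $n\ge1$. Then $n\,w_G[\alpha]=0$ if and only if there is a crossed homomorphism $\chi:G_x\to A$ with $\chi(\omega_X)=n\operatorname{hol}_\alpha\omega$ for every loop $\omega$ at $x$.*

**(d)** *If the size of every $\operatorname{Inn}(X)$-orbit divides $n$, then $n\,w[\alpha]=0$. This is sharp: for every $n\ge2$ there are a finite connected $X$ and a class $[\alpha]$ such that $w[\alpha]$ has order $n$ and $|X|/n$ is coprime to $n$.*

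Part (b) removes the localisation and both extra hypotheses from (2). It also allows any $G\ge\operatorname{Inn}X$, with nontrivial action on $A$.

We deduce Theorem 1 from two results for **arbitrary quandle modules**. Theorem 3 reconstructs a quandle extension from (3) and data over the stabilisers. Theorem 4 gives all classes for which (3) splits.

For dynamical extensions, Section 6 shows that [BS, Theorem 5.4] needs a correction, and supplies it. Theorem 7 shows that every extension of finite groups occurs as a restriction of the corrected sequence. Theorem 8 computes the order of the Wells class for hyperbolic knots. We do not treat racks or good involutions, and we give no splitting criterion for general dynamical extensions.

## 2. Modules and the four-term sequence

Groups act on the left. A crossed homomorphism satisfies $\chi(hk)=\chi(h)+h\chi(k)$, and $\partial a$ denotes $h\mapsto ha-a$. We use the standard classification of group extensions [Br, Chapter IV].

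A **module** over $X$ is a quandle $M$ with a surjective homomorphism to $X$ whose fibres $M_x$ are abelian groups, such that each map $*:M_x\times M_y\to M_{x*y}$ is a group homomorphism. These are the modules of [Ja], with structure maps $a\mapsto a*0_y$ and $b\mapsto 0_x*b$. They include those of [AG].

An **extension of $X$ by $M$** is a surjective quandle homomorphism $p:E\to X$ with a simply transitive action of $M_x$ on each fibre $E_x$, such that
$$(e+a)*(f+b)=e*f+a*b.\tag{4}$$
A section of $p$ identifies $E$ with the set $M$ under an operation $a*b+\alpha(x,y)$, where $a\in M_x$, $b\in M_y$ and $\alpha(x,y)\in M_{x*y}$. The quandle axioms amount to the cocycle conditions
$$\alpha(x,x)=0,\qquad \alpha(x,y)*0_v+\alpha(x*y,v)=\alpha(x,v)*\alpha(y,v)+\alpha(x*v,y*v).$$
Changing the section by $\lambda\in C:=\prod_xM_x$ changes $\alpha$ by
$$d\lambda(x,y)=\lambda(x)*\lambda(y)-\lambda(x*y).$$
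So $H^2(X;M)$, the group of cocycles modulo $dC$, classifies extensions up to equivalence. Put $Z=Z^1(X;M)=\ker d$.

Let $W$ be the group of automorphisms of $M$ that permute the fibres and are additive on them. It acts on $X$, and it acts on cochains by
$$(g\lambda)(gx)=g(\lambda(x)),\qquad (g\alpha)(gx,gy)=g(\alpha(x,y)).$$
These actions commute with $d$. Let $\operatorname{Aut}_M(E)$ be the group of $\psi\in\operatorname{Aut}E$ for which some $g\in W$ satisfies $p\psi=gp$ and $\psi(e+a)=\psi(e)+ga$. This $g$ is unique, and we write $\Psi(\psi)=g$.

The following is the usual Wells argument, included to fix formulas.

**Proposition 2.** *The kernel of $\Psi$ is $Z$, acting by $e\mapsto e+z(pe)$. The image of $\Psi$ is the stabiliser of $[\alpha]$ in $W$.*

*Proof.* After choosing a section, a bijection with linear part $g$ has the form
$$(\lambda,g):a\mapsto ga+\lambda(gx)\qquad(a\in M_x)$$
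for some $\lambda\in C$. By (4) it is a homomorphism if and only if $g\alpha-\alpha=d\lambda$. Both assertions follow. ∎

Hence (3) and $w_G$ are defined for every $G\le W$ fixing $[\alpha]$. Choose $\lambda_g$ with $g\alpha-\alpha=d\lambda_g$ and $\lambda_1=0$. Then $w_G[\alpha]$ is represented by
$$c(g,h)=\lambda_g+g\lambda_h-\lambda_{gh}.\tag{5}$$
In particular, $w_G:H^2(X;M)^G\to H^2(G;Z)$ is a homomorphism.

The feature special to quandles is that the operation is itself given by automorphisms. For $y\in X$ and $b\in M_y$, define $s_y\in W$ and $\iota(b)\in C$ by
$$s_y(a)=a*0_y,\qquad \iota(b)(x*y)=0_x*b.$$
The map $\iota$ is additive on each fibre. For $g\in W$ we have $gs_yg^{-1}=s_{gy}$ and $\iota(gb)=g\iota(b)$. In particular, $s_y$ is central in $W_y$.

By (4), for $f\in E_y$,
$$\Psi(S_f)=s_y,\qquad S_{f+b}=\iota(b)\,S_f.\tag{6}$$
So $\iota(b)\in Z$, and the group $I=\langle s_y:y\in X\rangle$ fixes every class in $H^2(X;M)$.

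From $b*b=b$ and the definition of $d$ we get
$$\iota(b)(y)=b-s_yb,\qquad d\lambda(x,y)=\big(s_y\lambda-\lambda+\iota(\lambda(y))\big)(x*y).\tag{7}$$
Consequently
$$z-s_yz=\iota(z(y))\qquad(z\in Z).\tag{8}$$

## 3. Reconstruction

Fix a group $G$ with $I\le G\le W$, and a set $R$ of representatives of its orbits on $X$. Consider a group extension $0\to Z\to P\to G\to1$ inducing the given action on $Z$. Then $P$ acts on $X$ and $M$ through $G$, and $P_x$ is the preimage of $G_x$.

**Definition.** A *marking of $P$ at $x$* consists of a crossed homomorphism $\chi:P_x\to M_x$ and a lift $t\in P_x$ of $s_x$ such that:

- (M1) $\chi(z)=z(x)$ for all $z\in Z$;
- (M2) $\chi(t)=0$;
- (M3) $hth^{-1}=\iota(\chi(h))\,t$ for all $h\in P_x$.

For $a\in M_x$, the *shift* $(\chi+\partial a,\ \iota(a)t)$ is again a marking. Indeed, (M1) holds because $Z$ acts trivially on $M$, (M2) follows from (7), and (M3) follows from the equivariance of $\iota$.

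A *marked extension* is an extension $P$ with a marking $(\chi_x,t_x)$ at each $x\in R$. Two marked extensions are *equivalent* if some isomorphism inducing the identity on $Z$ and on $G$ matches their markings up to shifts.

Suppose that the class of $E$ is $G$-invariant. Put $P=\Psi^{-1}(G)$, choose $e_x\in E_x$ for $x\in R$, and define
$$h(e_x)=e_x+\chi_x(h),\qquad t_x=S_{e_x}.\tag{9}$$
Then $\chi_x$ is a crossed homomorphism satisfying (M1). Condition (M2) says that $e_x*e_x=e_x$. Condition (M3) follows from $hS_eh^{-1}=S_{he}$ and (6). Replacing $e_x$ by $e_x+a$ shifts the marking by $a$.

**Theorem 3.** *Construction (9) is a bijection from $H^2(X;M)^G$ to the set of equivalence classes of marked extensions of $G$ by $Z$. In particular, a group extension occurs as (3) if and only if it admits a marking at every $x\in R$.*

*Proof.* Equivalent quandle extensions give equivalent marked extensions. We construct the inverse by adapting Joyce's coset construction [Jo].

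*The underlying set.* Given a marked extension $P$, let $P_x$ act on $M_x$ by $h\cdot a=ha+\chi_x(h)$. Put
$$E=\coprod_{x\in R}P\times_{P_x}M_x,\qquad\text{where } [kh,a]=[k,h\cdot a]\text{ for }h\in P_x.$$
On the part indexed by $x$, define
$$p[k,a]=kx,\qquad [k,a]+b=[k,\,a+k^{-1}b]\quad(b\in M_{kx}).$$
Both are well defined, and $M_y$ acts simply transitively on $E_y$ for every $y$.

The group $P$ acts on $E$ by left multiplication, and $k(e+b)=ke+kb$. By (M1), an element $z\in Z$ acts as the corresponding translation:
$$z[k,a]=[k,\ a+(k^{-1}z)(x)]=[k,a]+z(kx).$$
Here $k^{-1}z$ denotes the module action on $Z$.

*The operation.* Define $t:E\to P$ by
$$t[k,a]=k\,\iota(a)\,t_x\,k^{-1}.$$
This is well defined, because (M3) gives $h\,\iota(a)t_x\,h^{-1}=\iota(h\cdot a)t_x$ for $h\in P_x$. The element $t(e)$ lifts $s_{pe}$, and
$$t(ke)=k\,t(e)\,k^{-1},\qquad t(e+b)=\iota(b)\,t(e).\tag{10}$$

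Set $e*f=t(f)e$. Right multiplications are bijective. By the first identity in (10), $P$ preserves $*$. Applied to the elements $t(f)$, this is self-distributivity. Idempotency follows from (M1), (M2) and (7), since
$$(\iota(a)t_x)\cdot a=s_xa+\iota(a)(x)+\chi_x(t_x)=a.$$
Thus $E$ is a quandle and $p$ is a homomorphism.

For $e\in E_u$ and $f\in E_v$, the second identity in (10) gives
$$(e+a)*(f+b)=\iota(b)\,t(f)(e+a)=e*f+s_va+\iota(b)(u*v)=e*f+a*b.$$
So $E$ is an extension of $X$ by $M$.

*Surjectivity.* The action of $P$ gives a homomorphism $P\to\operatorname{Aut}_M(E)$ that induces the identity on $Z$ and on $G$. Hence the class of $E$ is $G$-invariant and $P\cong\Psi^{-1}(G)$. Choosing $e_x=[1,0_x]$ in (9) returns the given markings.

*Injectivity.* Suppose that the marked extension comes from a quandle extension $E'$ with base points $e_x$. Then $[k,a]\mapsto k(e_x+a)$ is a well-defined map $E\to E'$. It respects the projections and the actions of the groups $M_y$, so it is bijective. It is also $P$-equivariant, and
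$$S_{k(e_x+a)}=k\,\iota(a)\,t_x\,k^{-1}$$
by (6). It is therefore an equivalence of extensions.

If two quandle extensions give equivalent marked extensions, we may change base points so that the marked extensions are isomorphic. Both quandle extensions are then equivalent to the same $E$. ∎

## 4. Splitting

For $x\in R$, consider the group of pairs $(\chi,z)$, where $\chi:G_x\to M_x$ is a crossed homomorphism and $z\in Z$, such that
$$\chi(s_x)+z(x)=0,\qquad hz-z=\iota(\chi(h))\quad(h\in G_x).\tag{11}$$
Let $L_x$ be its quotient by the subgroup $\{(\partial a,\iota(a)):a\in M_x\}$.

For $u\in X$, let $\bar u\in R$ represent its orbit, and choose $g_u\in G$ with $g_u\bar u=u$.

**Theorem 4.** *For every module $M$ and every $I\le G\le W$ there is an exact sequence of abelian groups*
$$0\to H^1(G;Z)\xrightarrow{\ \rho\ }\prod_{x\in R}L_x\xrightarrow{\ j\ }H^2(X;M)^G\xrightarrow{\ w_G\ }H^2(G;Z).$$
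*The map $j$ sends $(\chi_x,z_x)_{x\in R}$ to the class of*
$$\alpha(u,v)=g_{u*v}\,\chi_{\bar u}\big(g_{u*v}^{-1}s_vg_u\big)+(g_vz_{\bar v})(u*v).\tag{12}$$
*Thus (3) splits if and only if the extension can be defined by a cocycle of the form (12).*

*Proof.* *Exactness at $H^2(X;M)^G$.* We list the markings of $Z\rtimes G$ at $x$. The crossed homomorphisms satisfying (M1) are exactly the maps
$$\hat\chi(z',h)=z'(x)+\chi(h),$$
where $\chi$ is a crossed homomorphism on $G_x$. A lift of $s_x$ has the form $t=(z,s_x)$. Then (M2) is the first equation of (11).

Write (M3) as $hth^{-1}t^{-1}=\iota(\hat\chi(h))$. Both sides are crossed homomorphisms $Z\rtimes G_x\to Z$ in the variable $h$. They agree on $Z$ by (8). They agree on $G_x$ exactly when the second equation of (11) holds.

A shift adds $(\partial a,\iota(a))$ to $(\chi,z)$. So $L_x$ is the set of markings of $Z\rtimes G$ at $x$, up to shifts. Theorem 3 now defines $j$ and shows that its image is $\ker w_G$.

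To compute $j$, use the section $\sigma(u)=[g_u,0]$ of the extension constructed in Theorem 3. We have $t(\sigma(v))=(g_vz_{\bar v},s_v)$. Hence
$$\sigma(u)*\sigma(v)=[s_vg_u,0]+(g_vz_{\bar v})(u*v)=\sigma(u*v)+\alpha(u,v),$$
with $\alpha$ as in (12). In particular, $j$ is additive.

*Exactness at $\prod L_x$.* The automorphisms of $Z\rtimes G$ inducing the identity on $Z$ and $G$ are the maps $(z,g)\mapsto(z+\xi(g),g)$, where $\xi:G\to Z$ is a crossed homomorphism. Pulling back the zero markings along such a map gives
$$\rho(\xi)_x=\big(h\mapsto \xi(h)(x),\ -\xi(s_x)\big).$$
By Theorem 3, these families form exactly the kernel of $j$. By (8), $\rho(\partial z)_x=(\partial(z(x)),\iota(z(x)))$, which is zero in $L_x$. So $\rho$ is defined on $H^1(G;Z)$.

*Injectivity of $\rho$.* Suppose that $\rho(\xi)=0$. Then for each $x\in R$ there is $a_x\in M_x$ with
$$\xi(h)(x)=ha_x-a_x\quad(h\in G_x),\qquad \xi(s_x)=-\iota(a_x).$$
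By the first equation and the cocycle identity for $\xi$, the formula
$$\lambda(gx)=ga_x-\xi(g)(gx)$$
defines an element $\lambda\in C$. The cocycle identity also gives $\xi(g)=g\lambda-\lambda$. Since $\xi$ takes values in $\ker d$, the cochain $d\lambda$ is $G$-invariant.

For $x\in R$ and $y\in X$, (7) gives
$$d\lambda(y,x)=\big(\xi(s_x)+\iota(a_x)\big)(y*x)=0.$$
By invariance, $d\lambda=0$. So $\lambda\in Z$ and $[\xi]=0$. ∎

## 5. Proof of Theorem 1

Take $M=X\times A$ with $(x,a)*(y,b)=(x*y,a)$. Then $\iota=0$ and $s_y=(S_y,\mathrm{id})$. The group $I=\operatorname{Inn}X$ acts trivially on $A$ and on $Z$. As a $G_x$-module, $Z=A\oplus Z_x$, where $A$ denotes the constant functions.

### Part (a)

Let $\chi:G_x\to A$ be a crossed homomorphism. The equality $\chi(hs_x)=\chi(s_xh)$ shows that $\chi(s_x)$ is $G_x$-invariant. Conditions (11) say that $z$ is $G_x$-invariant and has constant component $-\chi(s_x)$. Therefore
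$$L_x\cong H^1(G_x;A)\oplus H^0(G_x;Z_x),\qquad(\chi,z)\mapsto([\chi],\,z-z(x)).$$
By Theorem 4, it remains to define $o$ and prove exactness at $H^2(G;Z)$.

Let $P$ be an extension with normalised section $g\mapsto\tilde g$ and factor set $c$. The first component of $o_x[P]$ is the class of $(h,k)\mapsto c(h,k)(x)$ in $H^2(G_x;A)$. A map $\chi(z\tilde h)=z(x)+f(h)$ on $P_x$ is a crossed homomorphism exactly when
$$c(h,k)(x)=f(h)+hf(k)-f(hk).\tag{13}$$
So the first component vanishes if and only if some crossed homomorphism satisfies (M1).

For a lift $t$ of $s_x$, the map $\kappa(h)=hth^{-1}t^{-1}$ is a crossed homomorphism $P_x\to Z$ that vanishes on $Z$. It therefore descends to $G_x$. Replacing $t$ by $zt$ adds $\partial z$ to $\kappa$. The second component of $o_x[P]$ is the image of $[\kappa]$ in $H^1(G_x;Z_x)$. For $t=\tilde s_x$ we have $\kappa(h)=c(h,s_x)-c(s_x,h)$, so $o$ is additive.

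If $P$ has a marking at $x$, then $t$ is central in $P_x$ by (M3), and so $o_x[P]=0$.

Conversely, suppose that $o_x[P]=0$. Choose $\chi$ satisfying (M1), and choose $t$ so that every $\kappa(h)$ is a constant function. Multiplying $t$ by the constant $-\chi(t)$ preserves this property and gives (M2). Applying $\chi$ to $ht=\kappa(h)\,t\,h$ now yields
$$\chi(h)=\kappa(h)(x)+\chi(h).$$
Thus the constant function $\kappa(h)$ is zero, which is (M3). Exactness follows from Theorem 3. ∎

### Part (b)

Here $Z=A$ and $R=\{x\}$. By the last paragraph, every $\chi$ satisfying (M1) belongs to a unique marking.

By (13), a marked extension is thus described by a pair $(c,f)$, where $c\in Z^2(G;A)$, $f\in C^1(G_x;A)$ and $c|_{G_x}=\delta f$. Changing the section by $\beta\in C^1(G;A)$ adds $(\delta\beta,\beta|_{G_x})$ to this pair. A shift adds $(0,\partial a)$.

The quotient is, by definition, the relative group $H^2(G,G_x;A)$, formed from the mapping cone of restriction. Theorem 3 therefore gives the asserted bijection. It sends $[\alpha]$ to $[(c,f)]$, with $c$ as in (5) and $f(h)=\lambda_h(x)$. Hence it is additive and takes $w_G$ to the natural map. For $G=I$ it is also natural in $A$.

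We have $H_1^Q(X;\mathbb Z)=\mathbb Z$. Also $H_1(I,I_x;\mathbb Z)=0$, because all the generators $s_y$ of $I$ are conjugate to $s_x\in I_x$. By the universal coefficient theorem,
$$\operatorname{Hom}(H_2^Q(X),A)\cong\operatorname{Hom}(H_2(I,I_x),A)$$
naturally in $A$. Yoneda's lemma gives the statement on homology. ∎

### Part (c)

The holonomy is additive in $\alpha$. It depends only on $[\alpha]$, because $S_f$ depends only on $p(f)$ and commutes with translations by $A$.

The holonomy also determines $[\alpha]$. To see this, suppose that it vanishes, and put $e=(x,0)$. Any word fixing $x$ becomes a loop after appending a power of $x$, and $S_e$ fixes $e$. So any word fixing $x$ fixes $e$. The subquandle $\operatorname{Inn}(E)e$ therefore maps isomorphically onto $X$, and $[\alpha]=0$.

Now consider the extension with class $j[\chi]$, on which $A\rtimes G$ acts. Since $I$ is transitive on $X$ and acts trivially on $A$, every $S_f$ is the action of $(-\chi(s_x),s_{pf})$. In a loop the constants cancel, so $\omega_E$ is the action of $(0,\omega_X)$. Thus $j[\chi]$ has holonomy $\omega\mapsto\chi(\omega_X)$.

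By (a), $n\,w_G[\alpha]=0$ if and only if $n[\alpha]=j[\chi]$ for some $\chi$. Comparing holonomies proves (c). ∎

### Part (d)

Let $O_x$ be the $\operatorname{Inn}(X)$-orbit of $x$. Define $\mu:C\to Z$ by
$$(\mu\lambda)(x)=\frac n{|O_x|}\sum_{y\in O_x}\lambda(y).$$
This map is equivariant, and it is multiplication by $n$ on $Z$. Applying it to (5) shows that $nc$ is the coboundary of $g\mapsto\mu\lambda_g\in Z$.

For sharpness, use Dirichlet's theorem to choose a prime $q\equiv1\pmod{n^2}$. Then $q\ge5$. Put
$$V=\mathbb F_q^n,\qquad E=\{(v,f)\in V\times V^*:f(v)=1\}.$$
The group $GL(V)$ acts on $E$, and its subgroup of scalars $A=\mathbb F_q^\times$ acts freely.

For $e=(v,f)$, let $t_e\in GL(V)$ fix $v$ and act as $-1$ on $\ker f$. Then $t_ee=e$ and $t_{ge}=gt_eg^{-1}$. So $e*e'=t_{e'}e$ makes $E$ an abelian extension of $X=E/A$ by $A$.

The set $X$ consists of the pairs formed by a line and a complementary hyperplane. The $t_e$ generate a noncentral normal subgroup of $GL(V)$. This subgroup contains $SL(V)$, which is transitive on $X$. So $X$ is connected.

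For $G=PGL(V)$, the extension (3) is
$$1\to\mathbb F_q^\times\to GL(V)\to PGL(V)\to1.$$
If $r$ kills its class, then $a\mapsto a^r$ extends to a homomorphism $GL(V)\to\mathbb F_q^\times$. Such a homomorphism is a power $\det^k$. Hence $r\equiv nk\pmod{q-1}$, and so $n\mid r$. Thus $n$ divides the order of $w[\alpha]$.

On the other hand,
$$|X|=q^{n-1}(1+q+\dots+q^{n-1})\equiv n\pmod{q-1}.$$
The order of $w[\alpha]$ divides $\gcd(|X|,|A|)=n$, so it equals $n$. Finally, $|X|/n\equiv1\pmod n$. ∎

**Examples.** In a connected Alexander quandle, words of exponent sum zero act as translations. So $\omega_X=1$ for every loop. By (c), $w[\alpha]$ and $[\alpha]$ have the same order, and the sequence splits only for the trivial extension.

In contrast, let $X$ be the quandle of the 15 transpositions in $\Sigma_6$, and let $A=\mathbb Z/2$. By (d), the sequence always splits. Nontrivial classes do exist. Take $G=\Sigma_6$ and $x=(12)$, and let $\chi$ be the sign on the second factor of $G_x=\Sigma_2\times\Sigma_4$. Then $j[\chi]$ has nonzero holonomy on the loop $(12)(34)^{-1}$.

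## 6. Dynamical extensions

A dynamical cocycle $\alpha$ is a quandle structure
$$(x,s)*(y,t)=(x*y,\alpha_{x,y}(s,t))$$
on $E=X\times S$. The group $\Sigma_S^X\rtimes\operatorname{Aut}X$ acts on $X\times S$, and hence on these cocycles by transport of structure. The set $\mathcal H^2(X;S)$ is the set of $\Sigma_S^X$-orbits.

Let $\operatorname{Aut}(E,X)$ be the group of automorphisms of $E$ covering an automorphism of $X$. Let $\operatorname{Aut}_X(E)$ be the subgroup covering the identity, and $\operatorname{Aut}^{x_0}_S(E)$ the subgroup preserving the fibre over $x_0$. Recording the actions on $X$ and on that fibre gives
$$\Phi:\operatorname{Aut}^{x_0}_S(E)\to\operatorname{Aut}(X)_{x_0}\times\Sigma_S.$$

Theorem 5.4 of [BS] asserts that the image of $\Phi$ is the stabiliser of $[\alpha]\in\mathcal H^2(X;S)$. However, $\Sigma_S$ acts through the constant elements of $\Sigma_S^X$, so it fixes every class. For a counterexample, let $X$ be a point and let $E=S$ be the dihedral quandle of order 4. The image of $\Phi$ is $\operatorname{Aut}S$, which is a proper subgroup of $\Sigma_S$.

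**Proposition 5.** *The sequence*
$$1\to\operatorname{Aut}_X(E)\to\operatorname{Aut}(E,X)\to\operatorname{Aut}X\to\mathcal H^2(X;S)\tag{14}$$
*is exact, where the last map is the orbit map at the base point $[\alpha]$. Theorem 5.4 of* [BS] *becomes correct if cocycles are identified only under those $\lambda\in\Sigma_S^X$ with $\lambda_{x_0}=\mathrm{id}$.*

*Proof.* Let a group $\Gamma$ act on a set containing $\alpha$, and let $N$ be a normal subgroup. The image of the stabiliser $\Gamma_\alpha$ in $\Gamma/N$ is the stabiliser of the orbit $N\alpha$.

For the first assertion take $\Gamma=\Sigma_S^X\rtimes\operatorname{Aut}X$ and $N=\Sigma_S^X$. For the second take $\Gamma=\Sigma_S^X\rtimes\operatorname{Aut}(X)_{x_0}$ and $N=\{\lambda:\lambda_{x_0}=\mathrm{id}\}$. ∎

**Lemma 6.** *Let $E$ be connected. Suppose that $N\le\operatorname{Aut}_X(E)$ is transitive on each fibre and that $S_{ne}=S_e$ for all $n\in N$, $e\in E$. Then $N=\operatorname{Aut}_X(E)$.*

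*Proof.* Any $\psi\in\operatorname{Aut}_X(E)$ satisfies $\psi S_e\psi^{-1}=S_{\psi e}=S_e$. So $\psi$ commutes with the transitive group $\operatorname{Inn}E$, and is determined by its value at one point. ∎

For a connected abelian extension $E$, the lemma shows that $\operatorname{Aut}(E,X)$ normalises $A$. Hence $\operatorname{Aut}(E,X)=\operatorname{Aut}_A(E)$, and Theorem 1(c) also decides when (14) splits over its image. If moreover $x\mapsto S_x$ is injective, the fibres of $p$ are the fibres of $e\mapsto S_e$. In that case $\operatorname{Aut}_A(E)$ is the full group $\operatorname{Aut}E$.

**Theorem 7.** *Let $1\to N\to P\to Q\to1$ be any extension of finite groups. There are a dynamical extension $E\to X$ of finite connected quandles and an embedding $Q\le\operatorname{Aut}X$ such that (14), restricted over $Q$, is the given extension. If $N$ is abelian, then $E$ is an abelian extension of $X$ by $N$.*

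*Proof.* We combine a covering of the transposition quandle (cf. [E2]) with the Krasner–Kaloujnine embedding.

Let $F$ be the set of injections $f:N\to\{1,\dots,|N|+2\}$. Let $t_f$ be the transposition of the two points missed by $f$. The operation $f*f'=t_{f'}\circ f$ makes $F$ a quandle. It is connected because transpositions generate the symmetric group.

The group $N$ acts freely on $F$ by automorphisms, via $(nf)(k)=f(kn)$. We have $t_{nf}=t_f$, so there is more than one $N$-orbit.

Let $E$ be the set of maps $e:P\to F$ with $e(nk)=n\,e(k)$ for all $n\in N$, with the pointwise operation. Then $E\cong F^{|Q|}$. It is connected, since idempotency allows one coordinate to be moved at a time.

The group $P$ acts on $E$ by automorphisms, via $(ge)(k)=e(kg)$. For $n\in N$ we have $(ne)(k)=(knk^{-1})e(k)$. So $N$ acts freely and $S_{ne}=S_e$. Hence $X=E/N$ is a quandle, all fibres have size $|N|$, and $\operatorname{Aut}_X(E)=N$ by Lemma 6.

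If $g\notin N$, choose $e$ with $e(1)$ and $e(g)$ in different $N$-orbits. Then $ge\notin Ne$. So $Q$ acts faithfully on $X$, and its preimage in $\operatorname{Aut}(E,X)$ is $P$. The last assertion follows from $(ne)*(n'e')=n(e*e')$. ∎

Every finite group extension also occurs as a restriction of the corrected based sequence, if we drop connectedness. Adjoin to $X$ a point $x_0$, and to $E$ a fibre over it, with all new points acting trivially and acted on trivially. Then $\Phi^{-1}(Q\times1)=P$.

## 7. The Wells class of a knot

An integer $r\ge2$ is a *period* of a knot $K\subset S^3$ if $K$ is invariant under a smooth conjugate of a rotation of order $r$ whose axis misses $K$. The quandle $X$ of a nontrivial knot has $H^2(X;\mathbb Z)\cong\mathbb Z$ [E1].

**Theorem 8.** *Let $K$ be hyperbolic, and let $[\alpha]$ generate $H^2(X;\mathbb Z)$. The order of $w[\alpha]$ is the least common multiple of the periods of $K$. In particular, $\operatorname{Aut}_{\mathbb Z}(E)$ splits over $\mathbb Z$ if and only if $K$ has no period.*

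*Proof.* Let $\pi$ be the knot group, with meridian $m$ and preferred longitude $\ell$. Put $\Pi=\langle m,\ell\rangle$, so that $\Pi\cap[\pi,\pi]=\langle\ell\rangle$. We use three standard results.

1. The knot quandle is $\pi/\Pi$, with $S_{g\Pi}$ acting as $gmg^{-1}$, and its associated group is $\pi$ [Jo].
2. By Mostow–Prasad rigidity [Pr], $\operatorname{Aut}\pi$ is the normaliser of $\pi$ in $\operatorname{Isom}\mathbb H^3$. This group contains $\pi$ with finite index.
3. An orientation-preserving periodic diffeomorphism of $S^3$ with a fixed point is conjugate to a rotation. This is the solution of the Smith conjecture [MB].

*Reduction to the cusp.* Since $K$ is hyperbolic, $\pi$ is centreless and $\Pi$ is the centraliser of $m$ in $\pi$. So $X$ is the conjugacy class of $x=m$, and $\operatorname{Inn}X=\pi$. The group $H=\operatorname{Aut}(X)_x$ consists of the automorphisms of $\pi$ fixing $m$. It acts on $\langle\ell\rangle$ by a sign $\varepsilon$.

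As $H^2(\pi;\mathbb Z)=0$, Theorem 1(a) with $G=\pi$ gives
$$H^2(X;\mathbb Z)\cong\operatorname{Hom}(\Pi,\mathbb Z)/\operatorname{Hom}(\pi,\mathbb Z).$$
After choosing the sign of $\alpha$, a loop with $\omega_X=\ell^k$ therefore has holonomy $k$. Every $k$ occurs.

The stabiliser $G$ of $[\alpha]$ projects isomorphically onto $\operatorname{Aut}X$, and $G_x\cong H$ acts on $\mathbb Z$ by $\varepsilon$. By Theorem 1(c), the order of $w[\alpha]$ is the least positive value of $\chi(\ell)$ over all crossed homomorphisms $\chi:H\to\mathbb Z_\varepsilon$.

By rigidity, $H$ acts faithfully on a horosphere as a crystallographic group. Let $\Lambda\supset\Pi$ be its translation lattice, written additively. The finite group $H/\Pi$ acts on the knot complement and preserves the meridian, so its action extends to $(S^3,K)$.

By the Smith conjecture, no nontrivial element of $\Lambda/\Pi$ fixes $K$ pointwise. Hence $\Lambda\cap\mathbb Rm=\mathbb Zm$, and $\Lambda/\Pi$ acts freely on $K$. Let $D$ be the largest integer with $\ell/D\in\Lambda$.

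*The order is $D$.* Every $\chi$ is additive on $\Lambda$, so $D\mid\chi(\ell)$. If $H=\Lambda$, the value $D$ is attained, because $\ell/D$ is primitive.

Suppose instead that $h\in H\setminus\Lambda$. In coordinates along $m$ and $\ell$, with a suitable origin, $h(a,b)=(a+c,-b)$. Since $h^2\in\Lambda$, we have $2c\in\mathbb Z$.

The group $H$ contains no reflection. By Smith theory, a reflection would induce an involution of $S^3$ whose fixed set is a sphere meeting $K$ twice. Then $K$ would be the sum of a knot and its reversed mirror image, hence trivial or composite. It follows that $c\notin\mathbb Z$.

For $v=(a_0,b_0)\in\Lambda$, the same argument applied to $vh$ gives $c+a_0\in\frac12+\mathbb Z$. So $a_0\in\mathbb Z$, and $\Lambda=\mathbb Zm\oplus\mathbb Z(\ell/D)$. Define $\chi(g)$ to be $D$ times the second coordinate of $g(0,0)$. This is an integral crossed homomorphism with $\chi(\ell)=D$.

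*Every period $r$ divides $D$.* Let $\bar K\subset S^3$ be the quotient knot. The quotient map sends meridians to meridians, so it induces an isomorphism on the first homology of the complements. Hence the preimage of a preferred longitude of $\bar K$ is an invariant preferred longitude of $K$.

The rotation by $1/r$ along this longitude induces an automorphism of $\pi$ that fixes $m$ and $\ell$. Its $r$-th power is conjugation by $\ell^{\pm1}$. So $\ell/r\in\Lambda$, and $r\mid D$.

*Every prime power $r>1$ dividing $D$ is a period.* The element $\ell/r$ generates a cyclic group $T$ of order $r$ acting on $(S^3,K)$ and preserving a preferred longitude. The subgroups of $T$ are totally ordered, so the elements with a fixed point form a subgroup $T'$. By the Smith conjecture, $S^3/T'\cong S^3$, and $T/T'$ acts freely on this quotient.

Thus $Y=S^3/T$ is a closed oriented 3-manifold with $H_1(Y)=T/T'$. This group is generated by the image $\bar K$ of $K$, since the preimage of $\bar K$ is connected.

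The invariant longitude descends to a parallel of $\bar K$ whose $r$-th multiple is null-homologous in $Y\setminus\bar K$. So the linking form of $Y$ vanishes on a generator of $H_1(Y)$. The form is nondegenerate, hence $T=T'$. Therefore $r$ is a period.

These two statements show that $D$ is the least common multiple of the periods. ∎
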